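\documentclass[11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Lb}{\bar{\mathcal{L}}}
\newcommand{\pb}{\bar{\pi}}
\newcommand{\Eb}{\bar{E}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\GA}{\mathcal{G}^0(A)}
\newcommand{\TG}{T\mathcal{G}(A)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal couplings of Markov samplers: a short proof of the singularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N\"usken and Pavliotis showed that the stationary cost of a coupled Markov chain
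Monte Carlo sampler obeys a dichotomy: among the interior coupling operators, every
one is critical or none is. In this note we give a short proof in their setting. It
rests on one exact identity, obtained by integrating the Poisson equation of one
coupling against the invariant measure of another, and needs no adjoint generators,
approximate inverses or smoothing of the cost. The argument moreover shows that a
single critical point forces the cost to be constant on the whole class of ergodic
couplings under consideration.
\end{abstract}

\section{Introduction and motivation}

When several Markov chain Monte Carlo samplers are run side by side, the dependence
between them can be chosen freely without changing the law of any one of them. A good
choice reduces the variance of the combined estimator, as in the method of antithetic
variates. N\"usken and Pavliotis \cite{NP} describe this freedom by a \emph{coupling
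operator} $\Gamma$, which is added to the generator of the independent system. Writing
$\pb_\Gamma$ for the invariant measure of the coupled process, they express the search
for an efficient coupling as
\begin{equation}
\label{eq:problem}
\min_{\Gamma} \int c \,\mathrm{d}\pb_\Gamma ,
\end{equation}
for a suitable cost function $c$. Their singularity theorem
\cite[Theorem 47]{NP}\footnote{Numbered references to \cite{NP} follow the arXiv
version of June 2018.} states that, for bounded continuous $c$, the critical points of
\eqref{eq:problem} comprise either all of the interior coupling operators or none of
them.

The proof in \cite{NP}, the only one we know of, has two parts. First, a derivative
formula for $\pb_\Gamma$ in terms of adjoint operators is established
\cite[Proposition 44 and Appendix B]{NP}. Following \cite{LMS}, this is done by
smoothing the cost, projecting onto centred functions and inverting the perturbed
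generator up to an error of second order. Secondly, criticality is shown to be
equivalent to the solvability of an overdetermined system for the independent coupling
\cite[Lemma 53]{NP}. Our purpose is to replace both parts by a single identity with a
one-line proof.

\subsection{Couplings and Markov decision processes}

The identity in question (Lemma \ref{lem:comparison}) is classical. For finite chains
it goes back to Schweitzer \cite{Schweitzer}. It underlies Howard's policy iteration
\cite{Howard} and is known in control theory as the performance difference formula; see
\cite{CaoChen,CaoGuo} for its role in sensitivity analysis and \cite{KL} for a
discounted version. In reinforcement learning, arguments of this type show that
stationary points of the cost are globally optimal \cite{SG,BR}, and we borrow that
idea here. Let us also mention \cite{OMN}, where optimal Markovian couplings of finite
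chains are computed by treating the coupling as a policy. Within \cite{NP} itself, the
proof of Lemma 53 contains the case of the identity in which the right-hand side
vanishes, and Appendix B bounds a remainder by compactness of supports, as we do. Our
contribution is the observation that the identity alone yields the entire theorem.

\subsection{The argument in a simple example}
\label{sec:example}

Consider two particles on the circle, each following overdamped Langevin dynamics in a
smooth potential $V$. A smooth function $\alpha$ with $|\alpha|<1$ prescribes the
correlation of their noises, giving the elliptic generator
\[
\Lb_\alpha = -V'(x)\partial_x + \partial_x^2 - V'(y)\partial_y + \partial_y^2
+ 2\alpha(x,y)\,\partial_x\partial_y .
\]
Its invariant measure $\pb_\alpha$ has a positive density, and for smooth $c$ the
equation $-\Lb_\alpha\phi = c-\pb_\alpha(c)$ has a smooth solution. For any other such
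correlation $\beta$, the relation $\pb_\beta(\Lb_\beta\phi)=0$ reads
\begin{equation}
\label{eq:example}
\pb_\beta(c)-\pb_\alpha(c)
= 2\int (\beta-\alpha)\,\partial_x\partial_y\phi \,\mathrm{d}\pb_\beta .
\end{equation}
Taking $\beta$ close to $\alpha$, we see that $\alpha$ can only be critical if
$\partial_x\partial_y\phi=0$. In that case \eqref{eq:example}, now with arbitrary
$\beta$, shows that all couplings have the same cost.

The general proof follows the same lines. We recall the setting in Section
\ref{sec:setting}, state and prove the theorem in Section \ref{sec:theorem}, and close
with a brief outlook in Section \ref{sec:outlook}.

\section{Ergodic couplings and the Poisson equation}
\label{sec:setting}

\subsection{Notation and setting}

The setting is that of \cite[Sections 2 and 4.2]{NP}. Let $E_1,\ldots,E_n$ be locally
compact Polish spaces with a differentiable structure, and put
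$\Eb=E_1\times\ldots\times E_n$. Each $E_i$ carries an ergodic Feller process with
invariant measure $\pi_i$ and generator
\[
\mathcal{L}_i=-\sum_{k=1}^{K_i}(A_k^i)^*A_k^i+B^i ,
\]
where adjoints refer to $L^2(\pi_i)$ and $B^i$ is antisymmetric. Let $\mathcal{J}$ be
the finite set of indices $a=(i,j,k,l)$ with $i\ne j$, $1\le k\le K_i$ and
$1\le l\le K_j$, and abbreviate $M_a=A_k^iA_l^j$.

The class $\GA$ of \emph{ergodic coupling operators} consists of those
\[
\Gamma=\sum_{a\in\mathcal{J}}\alpha_aM_a,\qquad \alpha_a:\Eb\to\mathbb{R},
\]
for which (the closure of) $\Lb_\Gamma=\sum_i\mathcal{L}_i+\Gamma$ generates an ergodic
Feller coupling of the $n$ processes. The invariant probability measure $\pb_\Gamma$ of
this coupling satisfies
\begin{equation}
\label{eq:invariance}
\pb_\Gamma(\Lb_\Gamma\phi)=0,\qquad \phi\in\mathcal{D}(\Lb_\Gamma),
\end{equation}
where $\mu(f)$ stands for $\int f\,\mathrm{d}\mu$. We write $L_0^2(\pb_\Gamma)$ for the
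centred functions in $L^2(\pb_\Gamma)$, and $\TG$ for the space of operators
$\sum_a\alpha_aM_a$ with all $\alpha_a\in C_c^\infty(\Eb)$. The following notions are
\cite[Definitions 40 and 46]{NP}.

\begin{definition}[Interior and critical points]
\label{def:interior}
We call $\Gamma\in\GA$ an \emph{interior point} if
\begin{enumerate}
\item \label{it:line} for each $\dG\in\TG$ we have $\Gamma+\varepsilon\,\dG\in\GA$
whenever $|\varepsilon|$ is small enough,
\item \label{it:inverse} $\Lb_\Gamma$ has an inverse on $L_0^2(\pb_\Gamma)$,
\item \label{it:continuous} $\dG\,\Lb_\Gamma^{-1}f$ is continuous for each $\dG\in\TG$
and each continuous $f\in L_0^2(\pb_\Gamma)$.
\end{enumerate}
Given $c\in C_b(\Eb)$, an interior point is \emph{critical} if, for each $\dG\in\TG$,
the function $\varepsilon\mapsto\pb_{\Gamma+\varepsilon\dG}(c)$ has derivative zero at
$\varepsilon=0$.
\end{definition}

\subsection{The Poisson equation}

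Fix an interior point $\Gamma$. For $f\in C_b(\Eb)$, condition \ref{it:inverse}
provides a unique solution $\phi_f\in L_0^2(\pb_\Gamma)$ of
\begin{equation}
\label{eq:Poisson}
-\Lb_\Gamma\phi_f=f-\pb_\Gamma(f).
\end{equation}
Apply condition \ref{it:continuous} to $\dG=\alpha M_a$, with $\alpha=1$ near a given
point. This shows that every $M_a\phi_f$ is continuous. Since the coefficients of
elements of $\TG$ have compact support, it follows that
\begin{equation}
\label{eq:bounded}
\dG\,\phi_f\in C_b(\Eb)\qquad\text{for all } f\in C_b(\Eb),\ \dG\in\TG .
\end{equation}

Condition \ref{it:continuous} treats $\phi_f$ as a function on $\Eb$ on which the
operators $M_a$ act. Let us spell out how such functions are handled in \cite{NP}.

\begin{convention}[Domains]
\label{conv:domains}
As in \cite[Remark 7 and Section 2.3]{NP}, the sum $\sum_i\mathcal{L}_i+\Gamma$, its
closure and its extension to $L^2$ are not distinguished, and solutions of
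\eqref{eq:Poisson} serve as test functions for the other couplings. That is, if
$\Gamma'\in\GA$ and $(\Gamma'-\Gamma)\phi_f\in L^\infty(\pb_{\Gamma'})$, then $\phi_f$
may be inserted into \eqref{eq:invariance} for $\Gamma'$, and both
$\Lb_{\Gamma'}=\Lb_\Gamma+(\Gamma'-\Gamma)$ and \eqref{eq:Poisson} may be used under
the integral.
\end{convention}

\begin{remark}
\label{rem:convention}
The original proof relies on this reading throughout. In \cite[Appendix B]{NP},
solutions of the Poisson equation for $\Gamma$ are inserted into the invariance
relation for $\Gamma+\varepsilon\,\dG$. In \cite[Lemma 53]{NP} they are inserted into
the relations for the independent coupling and for other interior points. Because
$\phi_f$ depends only on the class of $f$ in $L^2(\pb_\Gamma)$, the convention also
carries $\pb_\Gamma$-almost sure identities between continuous functions over to
$\pb_{\Gamma'}$. The same transfer occurs in the proof of \cite[Theorem 47]{NP}, where
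the vanishing of integrals against $\pb_\Gamma$ is equated with the first statement of
Lemma 53. Neither \cite{NP} nor this note derives the convention from the Feller
property alone; it is part of how the theorem is understood.
\end{remark}

\section{The singularity theorem}
\label{sec:theorem}

We can now state the result. Its second assertion is \cite[Theorem 47]{NP}.

\begin{theorem}
\label{thm:main}
In the setting of Section \ref{sec:setting}, let $c\in C_b(\Eb)$. If some interior
point is critical, then $\Gamma\mapsto\pb_\Gamma(c)$ is constant on $\GA$.
Consequently, the set of critical points is either empty or consists of all interior
points.
\end{theorem}

\begin{remark}
The proof also shows that the directional derivatives in Definition \ref{def:interior}
always exist. Hence, unless all couplings in $\GA$ have the same cost, every interior
point can be strictly improved by an arbitrarily small perturbation.
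\end{remark}

Our only tool is the general form of \eqref{eq:example}.

\begin{lemma}[Comparison of invariant measures]
\label{lem:comparison}
Let $\Gamma$ be an interior point, $f\in C_b(\Eb)$ and $\Gamma'\in\GA$, with
$(\Gamma'-\Gamma)\phi_f\in L^\infty(\pb_{\Gamma'})$. Then
\begin{equation}
\label{eq:comparison}
\pb_{\Gamma'}(f)-\pb_\Gamma(f)=\pb_{\Gamma'}\big((\Gamma'-\Gamma)\phi_f\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:invariance} and \eqref{eq:Poisson},
$0=\pb_{\Gamma'}(\Lb_{\Gamma'}\phi_f)
=\pb_{\Gamma'}\big(\pb_\Gamma(f)-f+(\Gamma'-\Gamma)\phi_f\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be an interior point and $\dG\in\TG$. Put
$\pb_\varepsilon=\pb_{\Gamma+\varepsilon\dG}$ and $g=\dG\,\phi_c$. By
\eqref{eq:bounded}, both $g$ and $\dG\,\phi_g$ belong to $C_b(\Eb)$. Using
\eqref{eq:comparison} for $c$ and then for $g$, we obtain, for small $\varepsilon\ne0$,
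\begin{equation}
\label{eq:quotient}
\frac{\pb_\varepsilon(c)-\pb_\Gamma(c)}{\varepsilon}
=\pb_\varepsilon(g)
=\pb_\Gamma(g)+\varepsilon\,\pb_\varepsilon(\dG\,\phi_g).
\end{equation}
The last term is at most $|\varepsilon|\,\|\dG\,\phi_g\|_\infty$ in modulus, so the
derivative in the direction $\dG$ equals $\pb_\Gamma(\dG\,\phi_c)$.

Suppose now that $\Gamma$ is critical. Then $\pb_\Gamma(\alpha M_a\phi_c)=0$ for all
$a\in\mathcal{J}$ and $\alpha\in C_c^\infty(\Eb)$. Taking bump functions for $\alpha$,
we see that the continuous functions $M_a\phi_c$ vanish on $\supp\pb_\Gamma$. Thus
\[
h=\min\Big\{1,\sum_{a\in\mathcal{J}}|M_a\phi_c|\Big\}\in C_b(\Eb)
\]
is zero in $L^2(\pb_\Gamma)$, and therefore $\phi_h=0$. For any $\Gamma'\in\GA$,
identity \eqref{eq:comparison} for $h$ gives $\pb_{\Gamma'}(h)=0$. Since
$\Gamma'-\Gamma$ is a combination of the $M_a$, it follows that
$(\Gamma'-\Gamma)\phi_c=0$ holds $\pb_{\Gamma'}$-almost surely. Identity
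\eqref{eq:comparison} for $c$ now gives $\pb_{\Gamma'}(c)=\pb_\Gamma(c)$.

The cost is therefore constant on $\GA$. Its directional derivatives then vanish at
every interior point, so all of them are critical.
\end{proof}

\begin{remark}
For the dichotomy alone, it suffices to take $\Gamma'=\tilde\Gamma+\varepsilon\,\dG$
with $\tilde\Gamma$ an interior point. Convention \ref{conv:domains} is then needed
only for couplings to which \cite{NP} applies it as well.
\end{remark}

\begin{remark}[Smooth costs]
The only nontrivial Poisson equations solved in the proof are those for $c$ and $g$. If
$c$ is smooth and both $\Lb_\Gamma^{-1}$ and the $M_a$ preserve smoothness, then $g$ is
smooth too, and condition \ref{it:continuous} is needed for smooth $f$ only. This
covers the example of Section \ref{sec:example}. The distinction matters for
diffusions: near the origin of $\mathbb{R}^2$, the function
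$xy\log|\log(x^2+y^2)|$ has a continuous Laplacian but an unbounded mixed derivative.
\end{remark}

\section{Outlook}
\label{sec:outlook}

We have deduced the singularity theorem from the comparison identity
\eqref{eq:comparison}. Since that identity is exact, it also indicates how to improve a
coupling: any $\Gamma'$ as in Lemma \ref{lem:comparison} with
$(\Gamma'-\Gamma)\phi_c\le0$ costs at most as much as $\Gamma$, however far from
$\Gamma$ it lies. This is the improvement step of policy iteration, which is used for
finite chains in \cite{OMN}. Iterating it for coupled diffusions would require control
of the Poisson equation for degenerate couplings. That question, and the search for
general criteria on the one-particle generators that guarantee Convention
\ref{conv:domains}, are not pursued here.

\end{document}
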